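\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\mc}{\mathcal}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}

\title[Stability from one high frequency and static data]{Lipschitz stability for the anisotropic Calder\'on problem from one high frequency and finitely many static measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth Riemannian metrics, known near the boundary, on a compact manifold of dimension at least three. We prove that the Dirichlet-to-Neumann map at one large frequency $\lambda$, together with finitely many Dirichlet energies at frequency zero, determines the metric up to a diffeomorphism, with Lipschitz stability in $L^2$ up to an arbitrary negative power of $\lambda$. The estimate is global, and neither its constant nor the static measurements depend on $\lambda$. The geometric hypothesis is microlocal and concerns only one of the two metrics. It holds for every simple metric, and it allows conjugate points, trapping and non-convex boundary. We assume neither lens rigidity nor injectivity of the geodesic ray transform.
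\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem setting}

Let $(M,g_0)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\ge3$. Put $M_\delta=\{x\mid d_{g_0}(x,\partial M)\ge\delta\}$, and fix $\delta>0$ so small that boundary normal coordinates are valid up to depth $\delta$. All metrics below are smooth and equal to $g_0$ near $\partial M$. For $\lambda^2$ outside the Dirichlet spectrum $\Spec(-\Delta_g)$, the Dirichlet-to-Neumann (DN) map is
\[
\Lambda_g^\lambda\phi=\partial_\nu u|_{\partial M},\qquad (-\Delta_g-\lambda^2)u=0,\quad u|_{\partial M}=\phi .
\]
As in \cite{CKSU}, we measure the difference of two DN maps by
\begin{equation}\label{eps}
\varepsilon=\lambda^{-1}\|\Lambda_{g_1}^\lambda-\Lambda_{g_2}^\lambda\|_{H^1_h(\partial M)\to L^2(\partial M)},\qquad h=\lambda^{-1},
\end{equation}
where $\|\phi\|_{H^1_h}^2=\|\phi\|_{L^2}^2+h^2\|d\phi\|_{L^2}^2$. A \emph{static measurement} is the number $E_g(\phi)=\langle\Lambda^0_g\phi,\phi\rangle$, the Dirichlet energy of the harmonic extension of a real function $\phi$.

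Ceki\'c, Krupchyk, Sahoo and Uhlmann \cite{CKSU} proved that, for non-trapping metrics with strictly convex boundary, smallness of $\varepsilon$ forces the lens data to agree up to $\mc O(\lambda^{-1/2})$. To pass from there to the metric one needs lens rigidity, which is open even for simple metrics when $n\ge3$. We show that finitely many static measurements can take its place.

Call a unit speed geodesic $\gamma:[0,\ell]\to M$ \emph{escaping} if it meets $\partial M$ exactly at its two endpoints, and does so transversally. Let $x=\gamma(s)$ be an interior point and let $\xi\in T_x^*M\setminus0$ satisfy $\xi(\dot\gamma(s))=0$. Let $J$ be the Jacobi field with $J(s)=0$ and $J'(s)=\xi^\sharp$. If $J(s')=0$ for some $s'\ne s$, we say that $\gamma$ \emph{images} $(x,\xi)$ to $(\gamma(s'),J'(s')^\flat)$.

\begin{definition}
A non-empty closed conic set $W\subset T^*M^\circ\setminus0$, with compact projection to $M^\circ$, is \emph{self-imaging} if for each $(x,\xi)\in W$, every escaping geodesic passing through $x$ orthogonally to $\xi$ images $(x,\xi)$ to some point of $W$. A metric is \emph{resolving} if it has no self-imaging set.
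\end{definition}

By Proposition \ref{examples}, a metric is resolving in each of the following cases.
\begin{enumerate}
\item[(a)] Every interior covector is orthogonal to some escaping geodesic which images it nowhere.
\item[(b)] The boundary is strictly convex and $M$ has a strictly convex function.
\item[(c)] The boundary is strictly convex, the metric is non-trapping, and no non-trivial Jacobi field has three zeros.
\end{enumerate}
Case (a) contains all simple metrics. It also contains trapping ones, such as a hyperbolic tube around a closed geodesic. Cases (b) and (c) allow conjugate points.

Let $\mc K$ be a set of metrics equal to $g_0$ on $M\setminus M_\delta$ which is compact in the $C^\infty$ topology. Let $\Gamma\subset\partial M$ be an open set, as small as we like, which meets every component of $\partial M$.

\begin{theorem}\label{main}
Let $\mc R\subset\mc K$ be a compact set of resolving metrics, and let $\sigma,L>0$, $m\in\mathbb N$, $\theta\in(0,1)$. There are $\phi_1,\dots,\phi_N\in C_c^\infty(\Gamma;\mathbb R)$ and $C,\varepsilon_0>0$ with the following property. Suppose that $g_1\in\mc R$, $g_2\in\mc K$ and $\lambda\ge1$ satisfy $\varepsilon\le\varepsilon_0$ and
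\begin{equation}\label{gap}
\operatorname{dist}\big(\lambda^2,\Spec(-\Delta_{g_1})\cup\Spec(-\Delta_{g_2})\big)\ge\lambda^{-L}.
\end{equation}
Then there is a diffeomorphism $\psi$ of $M$, fixing $\partial M$ pointwise, such that
\begin{equation}\label{est}
\|\psi^*g_2-g_1\|_{L^2}\le C\mc D,\qquad \|\psi^*g_2-g_1\|_{C^m}\le C\mc D^\theta,
\end{equation}
where
\[
\mc D=\sum_{i=1}^N|E_{g_1}(\phi_i)-E_{g_2}(\phi_i)|+\lambda^{-1/2}\varepsilon+\lambda^{-\sigma}.
\]
If the metrics in $\mc R$ are non-trapping with strictly convex boundary, then \eqref{gap} can be replaced by the condition that $\lambda^2$ lies in neither spectrum.
\end{theorem}

The metric $g_2$ is subject to no geometric assumption and need not be close to $g_1$. For $L\ge n$, Weyl's law shows that \eqref{gap} excludes only a set of frequencies of finite measure. A term such as $\lambda^{-\sigma}$ is to be expected, because Calder\'on's problem is exponentially unstable at a fixed frequency \cite{Ma}. The theorem says that one high frequency removes this instability up to a finite-dimensional part, whose dimension does not grow with $\lambda$.

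\subsection{A single frequency}

Near a simple metric the static measurements are not needed.

\begin{theorem}\label{simple}
Suppose that $\mc R$ consists of simple metrics. Given $\sigma,m,\theta$, there are $r,C,\varepsilon_0>0$ such that \eqref{est} holds with $\mc D=\lambda^{-1/2}\varepsilon+\lambda^{-\sigma}$ whenever $g_1\in\mc R$, $g_2\in\mc K$, $\|g_1-g_2\|_{C^0}\le r$, $\lambda\ge1$, $\lambda^2$ lies in neither spectrum, and $\varepsilon\le\varepsilon_0$.
\end{theorem}

We do not know whether the static measurements can be dropped from the global statement, even for simple metrics. In particular, this paper does not settle Michel's boundary rigidity conjecture. The number $N$ and the constants are obtained by compactness and are not explicit.

\subsection{State of the art and previous work}

Uniqueness in the smooth anisotropic Calder\'on problem for $n\ge3$ was recently proved in \cite{OA}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} extended it to all fixed frequencies and determined the kernel of the linearization at frequency zero. These theorems are qualitative, and they are the main external input here.

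Improvement of stability with the frequency was studied for the acoustic equation in \cite{NUW}, among other works. Potentials on a known manifold were recovered at one large frequency by Uhlmann and Wang \cite{UW}, and by Ma, Sahoo and Salo \cite{MSS} when the ray transform is stably invertible. For an unknown geometry, the closest results are \cite{CKSU} and the following two, which concern a scalar refractive index. Wang and Liao \cite{WL} prove a H\"older estimate with remainder $\lambda^{-\sigma}$ in $\mathbb R^3$. They assume a virial condition, which provides a convex foliation and hence lens rigidity. In the plane, Qiu, Xu, Zhao and Zhao \cite{QXZZ} obtain stability from one high frequency for simple media, and from a full band of frequencies when conjugate points are allowed. They also show that high frequencies alone can fail in the presence of conjugate points.

Lens rigidity is known under a convex foliation condition \cite{SUV}, but simple manifolds need not have such a foliation \cite{Am}. Solenoidal injectivity of the ray transform on all simple manifolds was recently proved in \cite{TT}. We use it only for Theorem \ref{simple}.

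Condition (a) is a variant of the condition under which Stefanov and Uhlmann \cite{SU08,SU09} proved ellipticity of the ray transform and, for injective metrics, local lens rigidity. Our use of linearization and interpolation follows their work. Absorbing the high frequency error by interpolation also appears in \cite{WL}. The cancellation of singularities at conjugate points, which motivates our definition, is analysed in \cite{MSU,HU}. For the reduction to finitely many measurements by compactness, compare \cite{AS}.

\subsection{Proof ideas}

The two kinds of data have complementary defects. Static data are injective but very unstable. High frequency data give an elliptic problem, which may have a finite-dimensional kernel and distant false solutions. The uniqueness theorem at frequency zero excludes the distant solutions, and its linearized version excludes the kernel.

Two estimates make this work. In Section \ref{sec:ray} we show that the covectors at which a tensor is not controlled by its ray transform form a self-imaging set. In Section \ref{sec:high} we bound the \emph{differential} of the ray transform of $g_2-g_1$ by the DN maps. Working with the differential avoids any need to resolve travel times modulo $2\pi/\lambda$, which would be a difficulty when the set of escaping geodesics is disconnected. The bound comes from an observable conserved by the $g_1$-waves. Its commutator with the difference of the two operators produces errors proportional to $g_2-g_1$, and these can be absorbed.

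\section{Preliminaries}

\subsection{The static problem}

If $u$ is the $g$-harmonic extension of $\phi$, the derivative of $E_g(\phi)$ in the direction of a symmetric $2$-tensor $F$ is
\[
\dot E_g(F;\phi)=\int_M\Big(\tfrac12(\operatorname{tr}_gF)|du|_g^2-F(\nabla u,\nabla u)\Big)\,dV_g .
\]
This makes sense for $F\in L^2$. For small $F$ and fixed $\phi$, the Taylor remainder is $\mc O(\|F\|_{C^0}^2)$, locally uniformly in $g$. After polarization, the results we need read as follows.

\begin{theorem}[{\cite{OA}; \cite[Corollary 1.2 and Theorem 1.3]{CFKU}}]\label{static}
Let $n\ge3$.
\begin{enumerate}
\item[1.] If $E_g(\phi)=E_{g'}(\phi)$ for all $\phi\in C_c^\infty(\Gamma;\mathbb R)$, then $\Psi^*g'=g$ for a smooth diffeomorphism $\Psi$ fixing $\Gamma$ pointwise.
\item[2.] Let $F\in L^2$. Then $\dot E_g(F;\phi)=0$ for all $\phi\in C_c^\infty(\Gamma;\mathbb R)$ if and only if $F=\mc L_Xg$, where $X\in H^1$ is tangent to $\partial M$ and vanishes on $\Gamma$.
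\end{enumerate}
\end{theorem}

We fix a sequence $(\phi_i)$ which is dense in $C_c^\infty(\Gamma;\mathbb R)$ for the topology of $C^\infty(\partial M)$. In both parts it suffices to test with the $\phi_i$.

\subsection{Integral identity}\label{ss:id}

Embed $M$ in a closed manifold $\mc N$, and extend all metrics by one extension of $g_0$. Given $g,g'$, write $dV_{g'}=\rho\,dV_g$ and set
\[
P=-h^2\Delta_g-1,\qquad P'=\rho^{1/2}(-h^2\Delta_{g'})\rho^{-1/2}-1,\qquad Q=P'-P .
\]
Both $P$ and $P'$ are self-adjoint on $L^2(\mc N,dV_g)$. The coefficients of $Q$ are supported in $\supp(g'-g)$, and their $C^k$ norms are $\mc O(\|g'-g\|_{C^{k+2}})$.

Call $\lambda$ \emph{admissible} for $(g,g')$ in either of two situations. The first is that \eqref{gap} holds for this pair. The second is that $\lambda^2$ lies in neither spectrum and both metrics are close to a fixed non-trapping metric with strictly convex boundary. In both situations, for large $\lambda$ and $r\in L^2(M)$, the equations $Pv=r$ and $P'v=r$ have solutions in $M$ with
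\[
\|v\|_{H^2}\le Ch^{-C}\|r\|_{L^2}.
\]
In the first situation this follows from the spectral theorem and elliptic regularity. In the second it is \cite[Proposition 3.1]{MSS}, in the uniform form of \cite[\S5.1]{CKSU}.

\begin{lemma}\label{identity}
Let $\lambda$ be admissible, with $\varepsilon\le1$ for the pair $(g,g')$. If $u,v$ are polynomially bounded in $H^2(M)$ and $Pu,P'v=\mc O_{L^2(M)}(h^\infty)$, then
\[
|\langle Qu,v\rangle|\le h\varepsilon\,\|u\|_{H^1_h(\partial M)}\|v\|_{L^2(\partial M)}+\mc O(h^\infty).
\]
\end{lemma}

\begin{proof}
After corrections of size $\mc O_{H^2}(h^\infty)$ we may assume $Pu=P'v=0$ in $M$. Since $\rho=1$ near $\partial M$, Green's formula and the symmetry of $\Lambda^\lambda_{g'}$ give
\[
\langle Qu,v\rangle=\langle P'u,v\rangle_{L^2(M)}=-h^2\langle(\Lambda_g^\lambda-\Lambda_{g'}^\lambda)u,v\rangle_{L^2(\partial M)}.\qedhere
\]
\end{proof}

\subsection{Choice of gauge}

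Let $\Pi_g$ be the $L^2$-orthogonal projection onto the complement of $\{\mc L_Yg\mid Y\in H^1_0\}$. Its range consists of the tensors with $\dv_gF=0$. The ray transform is best estimated in this gauge, whereas Lemma \ref{identity} needs metrics that agree near the boundary. We therefore use two gauges.

\begin{lemma}\label{gauge}
Let $g_j,g_j'\to g$ in $C^\infty$, all equal to $g_0$ on $M\setminus M_\delta$. For large $j$ there are diffeomorphisms $\psi_j,\vartheta_j\to\mathrm{Id}$ in $C^\infty$, fixing $\partial M$ pointwise, such that $e_j=\psi_j^*g_j'-g_j$ and $f_j=\vartheta_j^*g_j'-g_j$ satisfy
\[
\supp f_j\subset M_{\delta/2},\qquad \|f_j\|_{C^k}\le C_k\|e_j\|_{C^{k+2}},\qquad \|\Pi_{g_j}f_j-e_j\|_{L^2}\le C\|e_j\|_{C^3}^2 .
\]
\end{lemma}

\begin{proof}
We first choose $\psi_j$ with $\dv_{g_j}e_j=0$, as in \cite{CDS}. Seek $\psi_j=\exp Y$ with $Y|_{\partial M}=0$, where $\exp$ is the exponential map of $g_0$. The linearization of $\dv_{g_j}((\exp Y)^*g_j')$ in $Y$, at the limiting metrics, is $\dv_g\mc L_Yg$. This is an elliptic Dirichlet problem with trivial kernel, so the implicit function theorem applies in every H\"older space. Its solution is smooth by elliptic regularity, and by uniqueness it tends to zero in every $C^k$.

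Let $\kappa_g(x,r)$ denote the normal exponential map of a metric $g$. For $r<\delta$ we have $\kappa_{g_j'}=\kappa_{g_j}$, and hence
\[
\psi_j^{-1}\circ\kappa_{g_j}=\kappa_{g_j+e_j}.
\]
Thus $\psi_j^{-1}=\exp Y_j$ on $M\setminus M_\delta$, with $Y_j|_{\partial M}=0$. Dependence of geodesics on the metric gives $\|Y_j\|_{C^{k+1}}\le C_k\|e_j\|_{C^{k+2}}$ there.

Take $\chi$ equal to $1$ on $M\setminus M_{\delta/2}$ and vanishing near $M_\delta$, and put $\vartheta_j=\psi_j\circ\exp(\chi Y_j)$. This is the identity on $M\setminus M_{\delta/2}$, and $f_j=\exp(\chi Y_j)^*(g_j+e_j)-g_j$. The first two claims follow. Taylor's formula gives
\[
f_j=e_j+\mc L_{\chi Y_j}g_j+\mc O_{C^0}(\|e_j\|^2_{C^3}),
\]
and applying $\Pi_{g_j}$ gives the third.
\end{proof}

\subsection{Resolving metrics}

\begin{proposition}\label{examples}
Each of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} implies that the metric is resolving.
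\end{proposition}

\begin{proof}
Case (a) is immediate. In the other two cases every maximal geodesic through an interior point is escaping. Suppose that $W$ is self-imaging.

In case (b), choose $(x,\xi)\in W$ maximizing the strictly convex function $\varrho$ over the projection of $W$. Since $n\ge3$, there is a geodesic through $x$ orthogonal to both $\xi$ and $d\varrho(x)$. At all of its other points $\varrho>\varrho(x)$, so it cannot image $(x,\xi)$ into $W$.

In case (c), fix $(x,\xi)\in W$ and let $S$ be the unit sphere in $\ker\xi$. Let $A\subset S$ consist of the directions in which $(x,\xi)$ is imaged into $W$ at a positive time. Conjugate times are bounded away from zero, so $A$ is closed, and by assumption $S=A\cup(-A)$. As $n\ge3$, the sphere $S$ is connected. Hence $A\cap(-A)\ne\emptyset$, which gives a Jacobi field with three zeros.
\end{proof}

\section{The ray transform of a resolving metric}\label{sec:ray}

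In this section $g_k\to g$ in $C^\infty$, all metrics equal $g_0$ on $M\setminus M_\delta$, and $g$ is resolving. Here $\delta$ may be any small positive number.

Let $\mc U\subset\partial_-SM$ be the open set of initial vectors $w$ of escaping $g$-geodesics $\gamma_w$. For a symmetric $2$-tensor $F$ with compact support in $M^\circ$ and a smooth function $\kappa$, put
\[
I_\kappa F(w)=\int\kappa(s)\,F(\dot\gamma_w(s),\dot\gamma_w(s))\,ds,\qquad I=I_1 .
\]
A superscript $k$ refers to the metric $g_k$. On any compact subset of $\mc U$, the transform $I^k$ is defined for large $k$.

We recall a standard fact \cite{SU08}. If one integrates only over short arcs, with smooth weights, then the corresponding normal operator is a classical pseudodifferential operator of order $-1$. Its principal symbol at $(x,\xi)$ is the quadratic form
\begin{equation}\label{symbol}
F\longmapsto c\,|\xi|^{-1}\int_{S_xM\cap\ker\xi}\mu(x,v)\,|F(v,v)|^2\,dv,
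\end{equation}
where $c>0$ and $\mu$ is the product of the weights.

Cutting geodesics into short arcs, we deduce that every weighted transform maps $H^{-1/2}$ to $L^2$, and that its adjoint maps $L^2$ to $H^{1/2}$, between compact sets. A derivative of either operator is a sum of operators of the same type applied to the argument and its first derivatives. Hence they also map $H^{1/2}\to H^1$ and $H^1\to H^{3/2}$, respectively. By interpolation,
\begin{equation}\label{mapping}
I_\kappa:L^2_{\rm comp}\to H^{1/2}_{\rm loc},\qquad I_\kappa^*:H^{1/2}_{\rm comp}\to H^1_{\rm loc}.
\end{equation}
By duality also $I:H^{-1}_{\rm comp}\to H^{-1}_{\rm loc}$. All these bounds are uniform in $k$.

\begin{lemma}\label{elliptic}
Let $F_k$ be smooth tensors supported in a fixed compact subset of $M^\circ$. Suppose that $F_k$ and $\dv_{g_k}F_k$ are bounded in $H^{-1}$, and that $dI^kF_k$ is bounded in $L^2(U)$, for large $k$, for each $U\Subset\mc U$. Then $F_k$ is bounded in $L^2$.
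\end{lemma}

\begin{proof}
The hypotheses imply that $I^kF_k$ is bounded in $H^1_{\rm loc}(\mc U)$. Let $W$ be the set of covectors at which the sequence $F_k$ is not microlocally bounded in $L^2$. This is a closed conic set with compact projection, and it suffices to show that it is empty.

Suppose not. Since $W$ is not self-imaging, there are $(x,\xi)\in W$ and an escaping geodesic $\gamma_{w_0}$, passing through $x$ at time $s_0$ orthogonally to $\xi$, which images $(x,\xi)$ to no point of $W$.

Fix a cutoff $\widetilde\kappa$ with short support, equal to $1$ near $s_0$. Then choose non-negative cutoffs $\kappa$ near $s_0$ and $\varphi$ near $w_0$, positive at these points, with $\widetilde\kappa=1$ near $\supp\kappa$. Consider the images of $(x,\xi)$ by the geodesics $\gamma_w$ with $w\in\supp\varphi$ which pass through $x$ at a time in $\supp\kappa$. Let $Z$ be the cone generated by those images which occur at a time in $\supp(1-\widetilde\kappa)$ and lie over the fixed compact set. Then $Z$ is closed. If the supports of $\varphi$ and $\kappa$ are small enough, then $Z\cap W=\emptyset$. Otherwise a limit would give an image of $(x,\xi)$ in $W$ by $\gamma_{w_0}$.

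Put $N_k=(I^k_\kappa)^*\varphi I^k_{\widetilde\kappa}$, so that
\begin{equation}\label{split}
N_kF_k=(I^k_\kappa)^*\varphi I^kF_k-(I^k_\kappa)^*\varphi I^k_{1-\widetilde\kappa}F_k .
\end{equation}
The first term on the right is bounded in $H^1$ by \eqref{mapping}. To treat the second, choose a pseudodifferential operator $B$ of order zero which is microlocally the identity near $Z$ and has microsupport disjoint from $W$. Then $BF_k$ is bounded in $L^2$, so by \eqref{mapping} its contribution is bounded in $H^1$.

We claim that the contribution of $(1-B)F_k$ is microlocally bounded in $C^\infty$ at $(x,\xi)$. The operator in question is composed of pull-backs and push-forwards by the submersions $(w,s)\mapsto w$ and $(w,s)\mapsto\gamma_w(s)$. By the wave front set calculus \cite[\S8.2]{Ho}, for the metric $g$ it can carry a singularity at $(\gamma_w(s'),\xi')$ to $(\gamma_w(s),\xi)$ only if both covectors are orthogonal to $\gamma_w$ and
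\[
\xi(Y(s))=\xi'(Y(s'))
\]
for all variation fields $Y$ of $\gamma_w$. Modulo $\dot\gamma_w$, these fields include all normal Jacobi fields.

Let $J(s)=0$ and $J'(s)=\xi^\sharp$. The quantity $\langle J',Y\rangle-\langle J,Y'\rangle$ is constant along $\gamma_w$, so the last condition means that $J(s')=0$ and $J'(s')^\flat=\xi'$. Thus the only relevant inputs lie in $Z$, and near $Z$ the sequence $(1-B)F_k$ is microlocally bounded in $C^\infty$. The underlying non-stationary phase estimates are stable under the convergence $g_k\to g$, and the claim follows.

So $N_kF_k$ is microlocally bounded in $H^1$ at $(x,\xi)$, while $\dv_{g_k}F_k$ is bounded in $H^{-1}$. The system $(N_k,\dv_{g_k})$ is uniformly elliptic at $(x,\xi)$. Indeed, if \eqref{symbol} vanishes, then $F(v,v)=0$ on an open cone in $\ker\xi$, and hence on all of $\ker\xi$. If also $F(\xi^\sharp,\cdot)=0$, then $F=0$. A microlocal parametrix now gives $(x,\xi)\notin W$, a contradiction.
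\end{proof}

\begin{proposition}\label{linear}
There are $U\Subset\mc U$, $N$ and $C$ such that, for large $k$ and all smooth $F$ supported in $M_\delta$,
\[
\|\Pi_{g_k}F\|_{L^2}\le C\Big(\|dI^kF\|_{L^2(U)}+\sum_{i=1}^N|\dot E_{g_k}(F;\phi_i)|\Big).
\]
If $g$ is simple, one can take $N=0$.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subsequence, we find sets $U_k$ exhausting $\mc U$ and tensors $F_k$ such that $F_k^s=\Pi_{g_k}F_k$ has $L^2$ norm one, while
\[
\|dI^kF_k\|_{L^2(U_k)}\to0,\qquad \dot E_{g_k}(F_k;\phi_i)\to0\quad\text{for each }i .
\]

Write $F_k=F_k^s+\mc L_{Y_k}g_k$ with $Y_k|_{\partial M}=0$. On the collar $\mc C=M\setminus M_\delta$ we have $\mc L_{Y_k}g_0=-F_k^s$, so $Y_k$ is bounded in $H^1(\mc C)$ by Korn's inequality. Moreover $\dv\mc L_{Y_k}g_0=0$ in $\mc C$. By elliptic regularity, $Y_k$ is bounded in $C^\infty$ on $\mc C$, up to $\partial M$, away from $M_\delta$.

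Choose $\chi\in C_c^\infty(M^\circ)$ equal to $1$ near $M_\delta$, and put
\begin{equation}\label{Ftilde}
\widetilde F_k=F_k-\mc L_{\chi Y_k}g_k=F_k^s+\mc L_{(1-\chi)Y_k}g_0 .
\end{equation}
These tensors have support in a fixed compact subset of $M^\circ$, and $I^k\widetilde F_k=I^kF_k$. Along a subsequence, $F_k^s\rightharpoonup F$ in $L^2$, $Y_k\rightharpoonup Y$ in $H^1(\mc C)$, and $(1-\chi)Y_k\to(1-\chi)Y$ in $C^\infty$. We have $\Pi_gF=F$, $Y|_{\partial M}=0$, and $\mc L_Yg_0=-F$ on $\mc C$.

We claim that $F=0$. Since $\dot E_{g_k}$ annihilates $\mc L_{Y_k}g_k$, passing to the limit gives $\dot E_g(F;\phi_i)=0$ for all $i$. By Theorem \ref{static}, $F=\mc L_Xg$ with $X|_\Gamma=0$. Then $X+Y$ is a Killing field on $\mc C$ which vanishes on $\Gamma$. It vanishes on all of $\mc C$, because $\Gamma$ meets every boundary component. Hence $X\in H^1_0$ and $F=\Pi_g\mc L_Xg=0$.

If $g$ is simple, the claim can be proved without the energies. The weak limit $\widetilde F$ of $\widetilde F_k$ has compact support and smooth divergence, and $dI\widetilde F=0$ on $\partial_-SM$. Short geodesics miss its support, so $I\widetilde F=0$. For a simple metric the system $(I^*I,\dv)$ is elliptic in $M^\circ$, so $\widetilde F$ is smooth. By \cite[Theorem 1.1]{TT}, a smooth tensor on a simple manifold with vanishing ray transform has the form $\mc L_Xg$ with $X|_{\partial M}=0$. Thus $F=\Pi_g\widetilde F=0$.

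In both cases $Y=0$ by Korn's inequality. By \eqref{Ftilde}, $\|\widetilde F_k\|_{L^2}\to1$. On the other hand, the compactness of $L^2\subset H^{-1}$ and \eqref{Ftilde} give
\[
r_k:=\|\widetilde F_k\|_{H^{-1}}+\|\dv_{g_k}\widetilde F_k\|_{H^{-1}}+\|dI^k\widetilde F_k\|_{L^2(U_k)}\to0 .
\]
Lemma \ref{elliptic} applied to $\widetilde F_k/r_k$ gives $\|\widetilde F_k\|_{L^2}=\mc O(r_k)$, a contradiction.
\end{proof}

\section{From the DN map to the ray transform}\label{sec:high}

We use the semiclassical calculus, Egorov's theorem and propagation of singularities as presented in \cite{Zw}. In this section $\WF$ denotes the semiclassical wave front set. The letter $m_0$ stands for a sufficiently large integer depending only on $n$.

\begin{proposition}\label{high}
Let $g_j,g_j'\to g_\infty$ in $C^\infty$, all equal to $g_0$ on $M\setminus M_\delta$, and put $f_j=g_j'-g_j$. Let $\lambda_j=h_j^{-1}\to\infty$ be admissible for $(g_j,g_j')$, and suppose that the errors \eqref{eps} satisfy $\varepsilon_j\to0$. Let $U$ be a compact set of initial vectors of escaping $g_\infty$-geodesics. Then, for every $K$ and all large $j$,
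\[
\|dI^jf_j\|_{L^\infty(U)}\le C_K\Big(h_j^{1/2}\varepsilon_j+h_j^{1/2}\|f_j\|_{C^{m_0}}+\|f_j\|_{C^{m_0}}^2+h_j^K\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $U$ is a small neighbourhood of one vector. We drop the index $j$ and use the notation of \S\ref{ss:id}. All estimates below are uniform in $j$ and in the point of $U$, because the metrics form a compact set in $C^\infty$.

Let $p=|\xi|_g^2-1$ and $p'=|\xi|_{g'}^2-1$, and put $q=p'-p$. The propagators are $V(s)=e^{-\I sP/h}$ and $V'(s)=e^{-\I sP'/h}$.

\medskip
\emph{Step 1: a flow tube.}
The central bicharacteristic crosses $M$ during a time interval $[0,T]$. It is embedded in $T^*\mc N$, even if its projection has self-intersections. For small $\tau>0$, its extension to $[-7\tau,T+5\tau]$ is still embedded, and the added parts lie over $\mc N\setminus M$.

On a thin tube around this arc choose coordinates $(t,y,p)$, with $y\in\mathbb R^{2n-2}$, in which $H_p=\partial_t$. On $p=0$ the variables $y$ parametrize $U$. We take the tube so thin that its parts $\{t\le-\tau/4\}$ and $\{t\ge T+\tau/4\}$ lie over the exterior of $M$. We also arrange that it lies over $M_\delta$ only where $0<t<T$, and that $H_p$ is transversal to $\partial M$ on it. All symbols below are supported in the tube. For large $j$, the $H_{p'}$-flow is as close to the $H_p$-flow as we wish on this time interval.

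Fix a point of $U$, with coordinates $y^0$. Let $z(s)$ and $z'(s)$ be the corresponding bicharacteristics of $p$ and $p'$, which coincide for $s\le0$. The function $y$ is constant along $z'$ outside the support of $q$. Its total change is the vector $\Delta$ with components
\begin{equation}\label{Delta}
\Delta_k=\int\{q,y_k\}(z'(s))\,ds .
\end{equation}
We shall estimate $\Delta$.

\medskip
\emph{Step 2: two beams with the same source.}
Let $v$ be an $L^2$-normalized Gaussian beam \cite{Ra} for $P$ along the short exterior arc $z([-7\tau,-2\tau])$, with $Pv=\mc O(h^\infty)$ near that arc. Let $\chi_0$ be a function near the projected arc which equals $0$ before $t=-6\tau$ and $1$ after $t=-5\tau$. Put $w=\frac\I h[P,\chi_0]v$.

Then $\|w\|=\mc O(1)$ and $\WF(w)\subset z([-6\tau,-5\tau])$. The Gaussian profile of $w$ has width $h^{1/2}$, so $\|\Op(b)w\|\le Ch^{1/2}\|b\|_{C^{m_0}}$ for every symbol $b$ vanishing on this arc. With $T_1=T+9\tau$, define
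\[
u=\int_0^{T_1}V(s)w\,ds,\qquad u'=\int_0^{T_1}V'(s)w\,ds .
\]
These are bounded in $L^2$, and
\begin{equation}\label{eqs}
\tfrac\I hPu=w-V(T_1)w,\qquad \tfrac\I hP'u'=w-V'(T_1)w .
\end{equation}
The terminal terms are microlocalized near $T+3\tau\le t\le T+4\tau$. In particular, $Pu$ and $P'u'$ are $\mc O(h^\infty)$ near $M$, and also microlocally on $\{-4\tau\le t\le T+2\tau\}$.

By propagation of singularities, $u=u'=v$ microlocally on $\{-5\tau<t<-2\tau\}$. Duhamel's formula for $V(s)-V'(s)$ and the support of $Q$ give
\begin{equation}\label{before}
\WF(u-u')\subset\{t>0\}.
\end{equation}
Applying Egorov's theorem under the integral sign, we obtain
\begin{equation}\label{conc}
\|\Op(b)u'\|\le Ch^{1/2}\|b\|_{C^{m_0}}\qquad\text{if }b|_{z'}=0 .
\end{equation}
The same bound holds for $u$ if $b|_z=0$.

Let $\beta=\beta_0(t)\beta_1(y,p)\ge0$, where $\beta_0\in C_c^\infty((-4\tau,-3\tau))$ has integral one, and $\beta_1$ is a cutoff equal to $1$ on a smaller tube containing $z$ and $z'$. The number
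\[
c_h=\langle\Op(\beta)u',u'\rangle=\langle\Op(\beta)v,v\rangle+\mc O(h^\infty)
\]
satisfies $|c_h|\ge c>0$ for small $h$. We claim that, for $b$ supported in $\{-4\tau<t<T+2\tau\}$,
\begin{equation}\label{average}
\langle\Op(b)u',u'\rangle=c_h\int b(z'(s))\,ds+\mc O(h^{1/2}\|b\|_{C^{m_0}}).
\end{equation}
Indeed, subtracting a multiple of $\beta$, we may assume that the integral vanishes. Integrating along $z'$ and extending off the curve, we then find a symbol $b_1$, supported in the same region and bounded in terms of $b$, such that $b-H_{p'}b_1$ vanishes on $z'$. This difference is handled by \eqref{conc}. Also $\Op(H_{p'}b_1)=\frac\I h[P',\Op(b_1)]+\mc O(h\|b\|_{C^{m_0}})$, and the expectation of the commutator is negligible by \eqref{eqs}. This proves \eqref{average}.

\medskip
\emph{Step 3: the outgoing beams are close.}
Let $B$ be a bounded pseudodifferential operator microlocalized in $\{T+\tau/2<t<T+5\tau/2\}$. We claim that
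\begin{equation}\label{out}
\|B(u-u')\|\le C\varepsilon+\mc O(h^\infty).
\end{equation}
Take any unit vector $w_+\in L^2$, put $T_2=T+5\tau$, and define
\[
v'=\int_0^{T_2}V'(-s)B^*w_+\,ds,\qquad\text{so that}\qquad \tfrac\I hP'v'=V'(-T_2)B^*w_+-B^*w_+ .
\]
Both terms on the right are microlocalized over the exterior of $M$, and the first one in $\{t<-\tau\}$. By \eqref{eqs},
\[
\tfrac\I hP'(u-u')=\tfrac\I hQu+V'(T_1)w-V(T_1)w .
\]
Pair this identity with $v'$. The terminal terms are microlocalized away from $v'$. Using also \eqref{before}, we get
\begin{equation}\label{duality}
\langle B(u-u'),w_+\rangle=\tfrac\I h\langle Qu,v'\rangle+\mc O(h^\infty),
\end{equation}
uniformly in $w_+$.

To apply Lemma \ref{identity} we need bounds on the traces. Let $\omega$ be $u$ or $v'$. It is compactly microlocalized and bounded in $L^2$, and $P\omega=\mc O(h^\infty)$ near $\partial M$. Rellich's identity, with a vector field supported near $\partial M$ and equal to $\nu$ there, gives
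\[
\int_{\partial M}\big(|h\partial_\nu\omega|^2+|\omega|^2-|h\nabla_{\partial M}\omega|^2\big)=\mc O(1).
\]
By transversality, the trace of $\omega$ is microlocalized in $\{|\xi'|^2\le1-2c\}$ for some $c>0$. Hence
\[
\|h\nabla_{\partial M}\omega\|_{L^2(\partial M)}^2\le(1-c)\|\omega\|_{L^2(\partial M)}^2+\mc O(h^\infty),
\]
and so $\|\omega\|_{H^1_h(\partial M)}=\mc O(1)$. Now Lemma \ref{identity} and \eqref{duality} prove \eqref{out}.

\medskip
\emph{Step 4: a conserved observable.}
Fix $k$, and let $A_-$ be a self-adjoint quantization of $(y_k-y_k^0)\beta$. Put
\[
A=\int_0^{T_2}V(s)A_-V(-s)\,ds,\qquad A_+=V(T_2)A_-V(-T_2).
\]
Then we have the exact identity
\[
\tfrac\I h[P,A]=A_--A_+ .
\]
By Egorov's theorem, $A$ is pseudodifferential and microlocalized in $\{-4\tau<t<T+2\tau\}$. Its principal symbol $a$ equals $y_k-y_k^0$ on the part of the smaller tube lying over $M_\delta$. The operator $A_+$ is microlocalized in $\{T+\tau<t<T+2\tau\}$. Its principal symbol vanishes on $z$, and equals $\beta_0(t-T_2)\Delta_k$ on $z'$. Therefore \eqref{conc} gives
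\begin{equation}\label{Aplus}
\|A_+u\|\le Ch^{1/2},\qquad \|A_+u'\|\le C(|\Delta|+h^{1/2}).
\end{equation}

By \eqref{eqs}, both $\langle[P,A]u,u\rangle$ and $\langle[P',A]u',u'\rangle$ are $\mc O(h^\infty)$. Subtracting, we find
\[
\big\langle\tfrac\I h[Q,A]u',u'\big\rangle=\langle(A_--A_+)u,u\rangle-\langle(A_--A_+)u',u'\rangle+\mc O(h^\infty).
\]
The terms with $A_-$ cancel modulo $\mc O(h^\infty)$, by \eqref{before}. For the others, write
\[
\langle A_+u,u\rangle-\langle A_+u',u'\rangle=\langle A_+u,u-u'\rangle+\langle u-u',A_+u'\rangle .
\]
Here $u-u'$ may be replaced by $B(u-u')$, where $B$ is as in Step 3 and is microlocally the identity on the microsupport of $A_+$. By \eqref{out} and \eqref{Aplus},
\begin{equation}\label{commutator}
\big|\big\langle\tfrac\I h[Q,A]u',u'\big\rangle\big|\le C\varepsilon(|\Delta|+h^{1/2})+\mc O(h^\infty).
\end{equation}

The coefficients of $Q$ are bounded in terms of $f$, so
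\[
\tfrac\I h[Q,A]=\Op(\{q,a\})+\mc O_{L^2\to L^2}(h\|f\|_{C^{m_0}}).
\]
By \eqref{average} and \eqref{Delta}, the expectation in \eqref{commutator} therefore equals $c_h\Delta_k+\mc O(h^{1/2}\|f\|_{C^{m_0}})$. This holds for each $k$. Since $\varepsilon\to0$, the term $\varepsilon|\Delta|$ can be absorbed, and we obtain
\begin{equation}\label{Deltabound}
|\Delta|\le Ch^{1/2}(\varepsilon+\|f\|_{C^{m_0}})+\mc O(h^\infty).
\end{equation}

\medskip
\emph{Step 5: linearization.}
The distance between $z'(s)$ and $z(s)$ is $\mc O(\|f\|_{C^1})$. Replacing $z'$ by $z$ in \eqref{Delta} thus changes $\Delta$ by $\mc O(\|f\|_{C^2}^2)$.

Put $G(y,p)=\int q(t,y,p)\,dt$. The flow of $H_p$ is symplectic and preserves $y$, so
\[
\int\{q,y_k\}(z(s))\,ds=\{G,y_k\}(y^0,0)=\sum_l\partial_{y_l}G\,\{y_l,y_k\}\,(y^0,0).
\]
The matrix $(\{y_l,y_k\})$ is the Poisson tensor of the space of geodesics, and is uniformly invertible. Finally, $q=-f(\xi^\sharp,\xi^\sharp)+\mc O(|f|^2)$, and the flow has speed two on $p=0$. Hence $G(\cdot,0)=-\frac12If+\mc O_{C^1}(\|f\|_{C^1}^2)$, and
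\[
|dIf(y^0)|\le C\big(|\Delta|+\|f\|_{C^2}^2\big).
\]
Together with \eqref{Deltabound}, this proves the proposition.
\end{proof}

\section{Main proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem is false. For every $j$, it then fails with the functions $\phi_1,\dots,\phi_j$ and the constants $C=j$, $\varepsilon_0=1/j$. Let $g_j\in\mc R$, $g_j'\in\mc K$ and $\lambda_j=h_j^{-1}$ be a counterexample, with error $\varepsilon_j\le1/j$. Write
\[
\mc E_j=\sum_{i\le j}|E_{g_j}(\phi_i)-E_{g_j'}(\phi_i)|,\qquad \mc D_j=\mc E_j+h_j^{1/2}\varepsilon_j+h_j^\sigma .
\]
Since \eqref{est} fails for $\psi=\mathrm{Id}$ and $\mc K$ is compact, $\mc D_j\to0$. In particular $\lambda_j\to\infty$.

\medskip
\emph{Step 1: reduction to nearby metrics.}
Along a subsequence, $g_j\to g\in\mc R$ and $g_j'\to g'\in\mc K$ in $C^\infty$. Since $\mc E_j\to0$, we have $E_g(\phi_i)=E_{g'}(\phi_i)$ for all $i$. Theorem \ref{static} gives a diffeomorphism $\Psi$ with $\Psi^*g'=g$ and $\Psi|_\Gamma=\mathrm{Id}$.

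The collar $M\setminus M_\delta$ is the open $\delta$-neighbourhood of $\partial M$ for both metrics. So $\Psi$ restricts to an isometry of $g_0$ on this collar. It fixes the points of $\Gamma$ and the tangent spaces there, and hence it is the identity on every component of the collar. Replacing $g_j'$ by $\Psi^*g_j'$ changes neither the data nor the spectrum, and preserves equality with $g_0$ on the collar. We may therefore assume that $g_j'\to g$.

\medskip
\emph{Step 2: the linear estimate.}
Let $\psi_j,e_j,f_j$ be as in Lemma \ref{gauge}. The metric $g_j+f_j$ has the same DN maps, energies and spectrum as $g_j'$. It converges to $g$ and equals $g_0$ on $M\setminus M_{\delta/2}$. Under either hypothesis on the frequency, $\lambda_j$ is admissible for $(g_j,g_j+f_j)$ when $j$ is large.

Apply Proposition \ref{linear} with $\delta/2$ in place of $\delta$, and let $U$ and $N$ be the resulting set and integer. For $j\ge N$, Taylor's formula gives
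\[
\sum_{i\le N}|\dot E_{g_j}(f_j;\phi_i)|\le\mc E_j+C\|f_j\|_{C^0}^2 .
\]
The term $\|dI^jf_j\|_{L^2(U)}$ is estimated by Proposition \ref{high}. Using Lemma \ref{gauge} to pass from $f_j$ to $e_j$, we obtain, with $k=m_0+3$ and for large $j$,
\begin{equation}\label{combined}
\|e_j\|_{L^2}\le C\Big(\mc D_j+h_j^{1/2}\|e_j\|_{C^k}+\|e_j\|_{C^k}^2\Big).
\end{equation}

\medskip
\emph{Step 3: absorption.}
Put $\eta_j=\|e_j\|_{L^2}$. Since $e_j\to0$ in $C^\infty$, we have $\eta_j\to0$. Interpolation and Sobolev embedding give
\begin{equation}\label{interp}
\|e_j\|_{C^l}\le C_{l,\alpha}\,\eta_j^\alpha\qquad\text{for all }l\in\mathbb N,\ \alpha\in(0,1).
\end{equation}
Choose $\alpha\in(\frac12,1)$ with $\frac1{2(1-\alpha)}\ge\sigma$. The last term of \eqref{combined} is $\mc O(\eta_j^{2\alpha})=o(\eta_j)$. For the middle one, Young's inequality gives
\[
Ch_j^{1/2}\eta_j^\alpha\le\tfrac12\eta_j+C'h_j^{\frac1{2(1-\alpha)}}\le\tfrac12\eta_j+C'\mc D_j .
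\]
Hence $\eta_j\le C\mc D_j$, and \eqref{interp} gives $\|e_j\|_{C^m}\le C\mc D_j^\theta$, with $C$ independent of $j$. Thus \eqref{est} holds for the original pair with the diffeomorphism $\Psi\circ\psi_j$. For large $j$ this contradicts the choice of the counterexamples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Argue by contradiction as above, with $\mc E_j$ omitted and $\|g_j-g_j'\|_{C^0}\le1/j$. The two sequences then have the same limit along a subsequence, so Step 1 is not needed. The limit is simple, so Proposition \ref{linear} holds with $N=0$. Steps 2 and 3 are otherwise unchanged.
\end{proof}

\end{document}
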